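\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\FL}{(-\Delta)^{\frac{\alpha}{2}}}

\begin{document}

\title[Hartree and Maxwell equations: a short proof]{A short proof of the classification for static Schr\"odinger-Hartree and Schr\"odinger-Maxwell equations with combined nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Dai and Liu on nonnegative solutions of static Schr\"odinger-Hartree and Schr\"odinger-Maxwell equations with combined nonlinearities, in the full range of parameters (Theorems \ref{ThmH} and \ref{ThmM}). The nonlinearity enters only through a count of exponents. One explicit lower bound for the reflected Riesz kernel replaces the narrow region principle, and one second moment identity yields the explicit form of the solutions.
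\end{abstract}

\maketitle

{\small \noindent{\bf Keywords:} Fractional Laplacian; Hartree nonlinearity; Liouville theorem; Moving spheres.

\noindent{\bf 2020 MSC} Primary: 35R11; Secondary: 35B06, 35B53.}

\section{Introduction}

The first subject of this paper is the Schr\"odinger-Hartree equation
\begin{equation}\label{H}
\FL u=c_1\Big(\frac{1}{|x|^{2\alpha}}\ast u^2\Big)u^{p_1}+c_2u^{p_2},\qquad u\geq0\quad\text{in }\R^n,
\end{equation}
where $0<\alpha\le 2$ and $n>2\alpha$. A term whose coefficient is zero is always understood to be absent. For $\alpha<2$ the operator is
\begin{equation}\label{def}
\FL u(x)=C_{\alpha,n}\,P.V.\int_{\R^n}\frac{u(x)-u(y)}{|x-y|^{n+\alpha}}\,dy,
\end{equation}
with a normalizing constant $C_{\alpha,n}>0$. A \emph{classical solution} is a pointwise solution in the class
\[
\X:=C^{1,1}_{loc}(\R^n)\cap\mathcal L_\alpha\quad\text{if }\alpha<2,\qquad \X:=C^2(\R^n)\quad\text{if }\alpha=2,
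\]
where $\mathcal L_\alpha:=L^1\big(\R^n,(1+|y|^{n+\alpha})^{-1}dy\big)$. Throughout we write
\[
\nu:=n-\alpha,\qquad U_{\mu,x_0}(x):=\Big(\frac{\mu}{1+\mu^2|x-x_0|^2}\Big)^{\frac{\nu}{2}},\qquad U:=U_{1,0}.
\]

For the pure critical power, the positive solutions were found by Caffarelli, Gidas and Spruck \cite{CGS} when $\alpha=2$, and by Chen, Li and Ou \cite{CLO} for the corresponding integral equation of any order. Both proofs move planes. Li and Zhu \cite{LZhu} and Li and Zhang \cite{LZ} showed that moving spheres reach the formula for the solutions more quickly, and Y.~Y.~Li \cite{Li} carried their argument over to integral equations. Versions that work directly with \eqref{def} are due to Chen, Li and Li \cite{CLL} for planes and to Chen, Li and Zhang \cite{CLZ} for spheres. More recently, Li, Xu, Yang and Zhuo \cite{LXYZ} treated local nonlinearities that need not be Lipschitz or monotone, by constructing antisymmetric barriers.

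The Hartree case $c_2=0$, $p_1=1$ of \eqref{H} was settled by S.~Liu \cite{Liu} for $\alpha=2$ and by Dai, Fang and Qin \cite{DFQ} for $\alpha<2$. Dai and Z.~Liu \cite{DL} obtained the theorem below by extending the narrow region principle of \cite{CLZ} to inequalities containing a convolution. Later, Dai, Liu and Qin \cite{DLQ} used moving spheres in integral form to handle a single convolution term with general exponents, including operators of higher order.

\begin{thm}[Dai and Liu \cite{DL}]\label{ThmH}
Let $n\geq2$, $0<\alpha\leq2$ and $n>2\alpha$. Let $c_1,c_2\geq0$ be not both zero, and let $0<p_1\leq1$ and $0<p_2\leq\frac{n+\alpha}{n-\alpha}$. Let $u\ge0$ be a classical solution of \eqref{H}.
\begin{itemize}
\item[(i)] If $c_1(1-p_1)+c_2(\frac{n+\alpha}{n-\alpha}-p_2)=0$, then $u\equiv0$ or $u=CU_{\mu,x_0}$ for some $\mu>0$ and $x_0\in\R^n$, with $C>0$ determined by $n,\alpha,c_1,c_2$.
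\item[(ii)] If $c_1(1-p_1)+c_2(\frac{n+\alpha}{n-\alpha}-p_2)>0$, then $u\equiv0$.
\end{itemize}
\end{thm}

Our purpose is to give a simpler proof. We still compare $u$ with its Kelvin transforms. The laborious part of such a comparison is usually to control the set where it fails. One linearizes the nonlinearity there and applies a narrow region principle \cite{CLZ,DL}, the Hardy-Littlewood-Sobolev inequality \cite{CLO}, or an upper bound for integrals of the reflected kernel \cite{Li}. We use the equation only at radii where the comparison \emph{holds}, so none of this is needed. There are three steps.
\begin{itemize}
\item[(a)] If $u$ dominates its Kelvin transform outside a sphere, then so does the right-hand side of \eqref{H}. This follows by adding exponents.
\item[(b)] The reflected Riesz kernel is bounded below by an explicit product $b(y)b(z)$. As $u\in C^1$, the mean value theorem then shows that the infimum of the radii where the comparison fails, if finite, is a radius of symmetry. The same lines show that this infimum is positive, so there is no separate starting step.
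\item[(c)] If $\partial B_\lambda(x)$ is a sphere of symmetry, then $\lambda^2$ is the second moment about $x$ of a probability measure that does not depend on $x$. Hence it is a quadratic polynomial in $x$, and this gives the formula for $u$.
\end{itemize}

\begin{rem}
The closest earlier argument is that of Y.~Y.~Li \cite[Section 3]{Li}, which follows \cite{LZhu,LZ}. From these papers we take the extremal radius, the reflection formula \eqref{fold}, the use of $r^{\nu/2}u$ along rays, and the first half of the proof of Lemma \ref{form}. A local form of our kernel bound also appears in \cite{Li}. Continuing a reflection argument by a strict boundary derivative is classical for local equations \cite{GNN,LZ}, and was proposed for fractional moving planes by Li and Chen \cite{LC}. Lemma \ref{rep} is Riesz's decomposition, proved along the lines of \cite{ZCCY}. Step (c) replaces the calculus lemma of Li and Zhu \cite{LZhu}, \cite[Lemma 11.1]{LZ}, which Frank and Lieb \cite{FL} extended to inversion invariant measures by a geometric argument. We are not aware of an earlier proof of it by second moments.
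\end{rem}

The same three steps apply to the Schr\"odinger-Maxwell equation
\begin{equation}\label{M}
\FL u=c_1\Big(\frac{1}{|x|^{n-\alpha}}\ast u^{\frac{n+\alpha}{n-\alpha}}\Big)u^{q_1}+c_2u^{q_2},\qquad u\geq0\quad\text{in }\R^n,
\end{equation}
and to the associated system
\begin{equation}\label{S}
\FL u=vu^{q_1}+c_2u^{q_2},\qquad \FL v=c_1\kappa^{-1}u^{\frac{n+\alpha}{n-\alpha}}\quad\text{in }\R^n.
\end{equation}
Here $\kappa=\kappa(n,\alpha)>0$ is the constant for which $\kappa|x|^{-\nu}$ is the fundamental solution of $\FL$.

\begin{thm}[Dai and Liu \cite{DL}]\label{ThmM}
Let $n\geq2$, $0<\alpha\leq2$ and $n>\alpha$. Let $c_1,c_2\geq0$ be not both zero, and let $0<q_1\leq\frac{2\alpha}{n-\alpha}$ and $0<q_2\leq\frac{n+\alpha}{n-\alpha}$. If $u\not\equiv0$ is a nonnegative classical solution of \eqref{M}, then
\begin{equation}\label{critM}
c_1\Big(\frac{2\alpha}{n-\alpha}-q_1\Big)+c_2\Big(\frac{n+\alpha}{n-\alpha}-q_2\Big)=0,
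\end{equation}
and $u=C_1U_{\mu,x_0}$ for some $\mu>0$ and $x_0\in\R^n$, with $C_1>0$ determined by $n,\alpha,c_1,c_2$.
\end{thm}

\begin{cor}[Dai and Liu \cite{DL}]\label{CorS}
With parameters as in Theorem \ref{ThmM}, let $u,v\in\X$ be nonnegative and solve \eqref{S}. Then either $u\equiv0$ and $v$ is constant, or \eqref{critM} holds and $(u,v)=(C_1U_{\mu,x_0},C_2U_{\mu,x_0})$ for some $\mu>0$ and $x_0\in\R^n$. The constants $C_1>0$ and $C_2\geq0$ are determined by $n,\alpha,c_1,c_2$, and $C_2>0$ exactly when $c_1>0$.
\end{cor}

Theorem \ref{ThmH} is proved in Section 2, Theorem \ref{ThmM} in Section 3, and Corollary \ref{CorS} in Section 4.

For $0<s<n$ we put $P_sg:=|\cdot|^{-s}\ast g$. Besides the minimum principle for the Laplacian, we quote only the following three standard facts about the linear operator.
\begin{itemize}
\item[(F1)] If $u\in\X$, then $\FL u$ is continuous, and for $\psi\in C_c^\infty(\R^n)$ one has $\int u\,\FL\psi=\int\psi\,\FL u$, with absolutely convergent integrals \cite[Section 2]{Si}.
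\item[(F2)] If $\varphi\in C_c^\infty(\R^n)$, then $P_\nu\varphi$ is smooth, tends to $0$ at infinity, and $\FL(\kappa P_\nu\varphi)=\varphi$ \cite[Chapter V]{St}.
\item[(F3)] (Liouville's theorem.) Let $0\le h\in L^1_{loc}(\R^n)$, with $h\in\mathcal L_\alpha$ if $\alpha<2$. If $\FL h=0$ in distributions, then $h$ is constant a.e. This is classical for $\alpha=2$. For $\alpha<2$, $h$ is affine by \cite[Theorem 1.1]{Fa} or \cite[Theorem 1.3]{CDL}, and a nonnegative affine function is constant.
\end{itemize}

\section{Proof of Theorem \ref{ThmH}}

The four lemmas of this section require only $0<\alpha\le2$ and $\alpha<n$. They will be used again in Sections 3 and 4.

\subsection{Moving spheres without narrow regions}

We begin with the integral representation.

\begin{lem}\label{rep}
Let $0\le u\in\X$ and $f:=\FL u\geq0$. Then $u=c+\kappa P_\nu f$ in $\R^n$ for a constant $c\geq0$. In particular, $u\equiv0$ or $u>0$ everywhere.
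\end{lem}

\begin{proof}
Since $f$ is continuous, there are $\varphi_k\in C_c^\infty(\R^n)$ with $0\le\varphi_k\le f$ and $\varphi_k\to f$ pointwise. The function $h_k:=u-\kappa P_\nu\varphi_k$ satisfies $\FL h_k=f-\varphi_k\geq0$ and $\liminf_{|y|\to\infty}h_k(y)\geq0$. If it were negative somewhere, it would attain a negative global minimum. It would then be constant, by \eqref{def} or by the strong minimum principle, which is incompatible with its behavior at infinity. So $0\le h_k\le u$.

Fatou's lemma gives $\kappa P_\nu f\le u$. By dominated convergence and (F1), $h_k\to h:=u-\kappa P_\nu f$ and $\FL h=0$ in distributions. By (F3), $h$ equals a constant $c\ge0$ a.e. This holds everywhere because $P_\nu f$ is continuous. Indeed, for $|y|<R$, the region $|z|\le2R$ contributes the potential of a bounded function with compact support, and for $|z|>2R$ the integrand is dominated by $2^\nu|z|^{-\nu}f(z)$.
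\end{proof}

Given $x\in\R^n$ and $\lambda,s>0$, set
\[
y^*:=x+\frac{\lambda^2(y-x)}{|y-x|^2},\qquad T_sg(y):=\Big(\frac{\lambda}{|y-x|}\Big)^sg(y^*)\qquad(y\neq x).
\]
The Kelvin transform $T_s$ is an involution. Let
\[
\K_s=\K_s(x,\lambda):=\big\{g:\R^n\to[0,\infty)\ \big|\ g(y)\geq T_sg(y)\text{ whenever }|y-x|>\lambda\big\}.
\]
This is a convex cone, and the definition gives at once
\begin{gather}
g\in\K_s,\ h\in\K_t,\ p>0\quad\Longrightarrow\quad gh\in\K_{s+t},\ \ g^p\in\K_{ps};\label{rule1}\\
0<g\in\K_s,\ t>s\quad\Longrightarrow\quad g(y)>T_tg(y)\ \text{ whenever }|y-x|>\lambda.\label{rule2}
\end{gather}
The next lemma supplies the rule for convolutions. We state it for $x=0$, with the notation
\[
b_s(y):=\frac{1}{(1+|y|)^s}\Big(1-\frac{\lambda^2}{|y|^2}\Big),\qquad\theta_s:=\min\Big\{1,\frac s2\Big\}.
\]
We will use the elementary inequality
\begin{equation}\label{elem}
1-t^s\geq\theta_s(1-t^2)\qquad(0\le t\le1).
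\end{equation}

\begin{lem}\label{ker}
Let $0<s<n$, and let $g\geq0$ be continuous with $P_sg$ finite everywhere. Then
\begin{equation}\label{cov}
T_sP_sg=P_sT_{2n-s}g.
\end{equation}
If $g\in\K_{2n-s}$, then $P_sg\in\K_s$. More precisely, for $|y|>\lambda$,
\begin{equation}\label{low}
(P_sg-T_sP_sg)(y)\geq\frac{\theta_s}{4}\,b_s(y)\int_{|z|>\lambda}b_s(z)\,(g-T_{2n-s}g)(z)\,dz.
\end{equation}
\end{lem}

\begin{proof}
The substitution $z\mapsto z^*$ has Jacobian $(\lambda/|z|)^{2n}$, and $|y^*-z^*|=\frac{\lambda^2|y-z|}{|y||z|}$. This gives \eqref{cov}. The left-hand side of \eqref{low} is therefore $P_sG(y)$, where $G:=g-T_{2n-s}g$. Since $T_{2n-s}G=-G$, the same substitution in the region $|z|<\lambda$ yields
\begin{equation}\label{fold}
P_sG(y)=\int_{|z|>\lambda}\Big(\frac1{|y-z|^s}-\frac1{d^s}\Big)G(z)\,dz,\qquad d:=\frac{|z|}{\lambda}\,|y-z^*|.
\end{equation}
For $|y|,|z|>\lambda$ we have
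\[
d^2-|y-z|^2=\frac{(|y|^2-\lambda^2)(|z|^2-\lambda^2)}{\lambda^2}>0,\qquad d\le\frac{2|y||z|}{\lambda},
\]
and $|y-z|\le(1+|y|)(1+|z|)$. Hence, by \eqref{elem},
\[
\frac1{|y-z|^s}-\frac1{d^s}\geq\frac{\theta_s}{|y-z|^s}\cdot\frac{d^2-|y-z|^2}{d^2}\geq\frac{\theta_s}{4}\,b_s(y)\,b_s(z).\qedhere
\]
\end{proof}

Now let $u\not\equiv0$ be as in Theorem \ref{ThmH}, and let $f$ be the right-hand side of \eqref{H}. By Lemma \ref{rep}, $u>0$. Thus $f>0$, and $V:=P_{2\alpha}(u^2)$ is finite everywhere if $c_1>0$. Suppose that $u\in\K_\nu$ for some sphere. Then $u^2\in\K_{2n-2\alpha}$, so $V\in\K_{2\alpha}$ by Lemma \ref{ker}, and \eqref{rule1} gives
\begin{equation}\label{count}
Vu^{p_1}\in\K_{2\alpha+p_1\nu},\qquad u^{p_2}\in\K_{p_2\nu}.
\end{equation}
The upper bounds on $p_1$ and $p_2$ say precisely that both indices are at most $n+\alpha$. By \eqref{rule2}, $u$ therefore has the following property:
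\begin{equation}\label{A}\tag{A}
\begin{gathered}
0<u\in\X,\quad f:=\FL u>0,\quad\text{and for all }x\in\R^n,\ \lambda>0,\\
u\in\K_\nu(x,\lambda)\ \Longrightarrow\ f\in\K_{n+\alpha}(x,\lambda).
\end{gathered}
\end{equation}
The next two lemmas use nothing about $u$ except \eqref{A}. Define
\[
\bar\lambda(x):=\inf\{\lambda>0\mid u\notin\K_\nu(x,\lambda)\}\in[0,\infty],\qquad\inf\emptyset:=\infty.
\]

\begin{lem}\label{sym}
Assume \eqref{A}. If $\bar\lambda(x)<\infty$, then $\bar\lambda(x)>0$, and with respect to the sphere $\partial B_{\bar\lambda(x)}(x)$ we have
\begin{equation}\label{inv}
T_\nu u=u\quad\text{and}\quad T_{n+\alpha}f=f\qquad\text{in }\R^n\setminus\{x\}.
\end{equation}
\end{lem}

\begin{proof}
Translate $x$ to the origin and write $\lambda:=\bar\lambda(0)$. If the conclusion fails, we claim that for some $\varepsilon>0$ and all $|y|>\lambda$,
\begin{equation}\label{gap}
|y|^\nu u(y)-\lambda^\nu u\Big(\frac{\lambda^2y}{|y|^2}\Big)\geq\varepsilon\Big(\frac{|y|}{1+|y|}\Big)^\nu\Big(1-\frac{\lambda^2}{|y|^2}\Big).
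\end{equation}
If $\lambda=0$, Lemma \ref{rep} gives this with $\varepsilon=\kappa\int_{B_1}f$. If $\lambda>0$, then \eqref{gap} reads $u-T_\nu u\geq\varepsilon b_\nu$. In this case $u\in\K_\nu(0,\lambda)$ by continuity, so $f\in\K_{n+\alpha}=\K_{2n-\nu}$. Write $u=c+\kappa P_\nu f$, and apply \eqref{elem} to the first term and \eqref{low} to the second. We obtain \eqref{gap} with
\[
\varepsilon=\theta_\nu\Big(c+\frac\kappa4\int_{|z|>\lambda}b_\nu\,(f-T_{n+\alpha}f)\,dz\Big).
\]
If this number were zero, we would have $c=0$ and $f=T_{n+\alpha}f$, first outside the sphere and then everywhere by inversion. Then \eqref{cov} would give \eqref{inv}. This proves the claim.

We now show that \eqref{gap} is impossible. By the definition of $\lambda$, there are positive radii $\lambda_k\geq\lambda$ with $\lambda_k\to\lambda$, and points $y_k$ with $|y_k|>\lambda_k$, such that
\begin{equation}\label{bad}
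|y_k|^\nu u(y_k)<\lambda_k^\nu u(z_k),\qquad z_k:=\frac{\lambda_k^2y_k}{|y_k|^2}.
\end{equation}
At $y=y_k$, the left-hand side of \eqref{gap} is thus less than
\[
\lambda_k^\nu\, u\Big(\frac{\lambda_k^2y_k}{|y_k|^2}\Big)-\lambda^\nu u\Big(\frac{\lambda^2y_k}{|y_k|^2}\Big).
\]
This tends to $0$, because the two arguments of $u$ lie in $B_{\lambda_k}$ and are at most $2(\lambda_k-\lambda)$ apart. The right-hand side of \eqref{gap} is a positive increasing function of $|y|\in(\lambda,\infty)$. Hence $|y_k|\to\lambda$. Also $|z_k|\to\lambda$, since $2\lambda_k-|y_k|\le|z_k|\le\lambda_k$.

As $\lambda_k^2=|y_k||z_k|$, inequality \eqref{bad} says that $|y|^{\nu/2}u(y)$ is smaller at $y_k$ than at the point $z_k$, which lies on the same ray and closer to the origin. By the mean value theorem, $\nu u(\xi_k)+2\xi_k\cdot\nabla u(\xi_k)<0$ for some $\xi_k$ between them. Since $u\in C^1$, a limit point $\xi$ of $(\xi_k)$ satisfies
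\begin{equation}\label{der}
|\xi|=\lambda,\qquad\nu u(\xi)+2\xi\cdot\nabla u(\xi)\le0.
\end{equation}
If $\lambda=0$, this contradicts $u(0)>0$. If $\lambda>0$, put $y=t\xi$ in \eqref{gap}. Both sides vanish at $t=1$, and comparing their derivatives there gives $\nu u(\xi)+2\xi\cdot\nabla u(\xi)\geq2\varepsilon(1+\lambda)^{-\nu}>0$. This again contradicts \eqref{der}.
\end{proof}

\begin{lem}\label{form}
Assume \eqref{A}. Then $\bar\lambda(x)<\infty$ for every $x$, and $u=CU_{\mu,x_0}$ for some $C,\mu>0$ and $x_0\in\R^n$.
\end{lem}

\begin{proof}
Suppose that $\bar\lambda\equiv\infty$. Using the radius $\sqrt{rt}$, we get $r^{\nu/2}u(x+re)\le t^{\nu/2}u(x+te)$ for all $x$, all unit vectors $e$ and all $0<r<t$. Hence $\nu u(y)+2(y-x)\cdot\nabla u(y)\geq0$ for all $x$ and $y$. This expression is affine in $x$, so $\nabla u\equiv0$, contrary to $f>0$.

Thus $\bar\lambda(x)<\infty$ for some $x$. For every such $x$, \eqref{inv} shows that the following limit exists:
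\begin{equation}\label{mass}
m:=\lim_{|y|\to\infty}|y|^\nu u(y)=\bar\lambda(x)^\nu u(x)\in(0,\infty).
\end{equation}
For an arbitrary center $x$ and $0<\lambda<\bar\lambda(x)$, multiplying $u\geq T_\nu u$ by $|y|^\nu$ and letting $|y|\to\infty$ gives $m\geq\lambda^\nu u(x)$. So $\bar\lambda$ is finite everywhere, and \eqref{inv} and \eqref{mass} hold for all $x$.

Since $u^{(2n+2)/\nu}=O(|y|^{-2n-2})$, a constant multiple $\rho$ of this function is a probability density with a mean $x_0$ and a finite variance $\sigma^2:=\int|y-x_0|^2\rho\,dy>0$. Fix $x$ and let $\lambda=\bar\lambda(x)$. By \eqref{inv}, $\rho=T_{2n+2}\rho$. Therefore
\[
\sigma^2+|x-x_0|^2=\int_{\R^n}|y-x|^2\rho(y)\,dy=\lambda^2\int_{\R^n}\rho(y^*)\Big(\frac{\lambda}{|y-x|}\Big)^{2n}dy=\lambda^2.
\]
Now \eqref{mass} gives $u(x)=m(\sigma^2+|x-x_0|^2)^{-\nu/2}$. This is the stated form, with $\mu=1/\sigma$.
\end{proof}

\subsection{Classification in the critical case}\label{crit}

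Let $u\not\equiv0$ be as in Theorem \ref{ThmH}(i). It satisfies \eqref{A}, so $u=CU_{\mu,x_0}$ by Lemma \ref{form}. Each term present in \eqref{H} has its critical exponent. Evaluating \eqref{H} at $x_0$ and dividing by $C\mu^{(n+\alpha)/2}$, we find
\[
\FL U(0)=c_1C^2\,P_{2\alpha}(U^2)(0)+c_2C^{\frac{2\alpha}{\nu}}.
\]
The right-hand side is strictly increasing in $C$. Hence $C$ is determined by $n,\alpha,c_1,c_2$.

\subsection{Nonexistence in the subcritical case}\label{sub}

Suppose that $u\not\equiv0$ is as in Theorem \ref{ThmH}(ii). By Lemmas \ref{sym} and \ref{form}, there is a sphere for which $u=T_\nu u$ and $f=T_{n+\alpha}f$. For this sphere \eqref{count} holds, and now a term with positive coefficient has index less than $n+\alpha$. By \eqref{rule2}, $f>T_{n+\alpha}f$ outside the sphere. This contradiction completes the proof of Theorem \ref{ThmH}.\qed

\section{Proof of Theorem \ref{ThmM}}

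By Lemma \ref{rep}, $u>0$, and so $W:=P_\nu\big(u^{(n+\alpha)/\nu}\big)$ is finite everywhere if $c_1>0$. If $u\in\K_\nu$ for some sphere, then $u^{(n+\alpha)/\nu}\in\K_{2n-\nu}$, and $W\in\K_\nu$ by Lemma \ref{ker}. In place of \eqref{count} we get
\begin{equation}\label{countM}
Wu^{q_1}\in\K_{\nu+q_1\nu},\qquad u^{q_2}\in\K_{q_2\nu}.
\end{equation}
Both indices are at most $n+\alpha$, so \eqref{A} holds. By Lemmas \ref{sym} and \ref{form}, $u=C_1U_{\mu,x_0}$ and \eqref{inv} holds for every center. By \eqref{rule2} and \eqref{inv}, each term with positive coefficient has index exactly $n+\alpha$ in \eqref{countM}. This is \eqref{critM}. Finally, evaluating \eqref{M} at $x_0$ gives
\[
\FL U(0)=c_1BC_1^{\frac{4\alpha}{\nu}}+c_2C_1^{\frac{2\alpha}{\nu}},\qquad B:=P_\nu\big(U^{\frac{n+\alpha}{\nu}}\big)(0)\in(0,\infty),
\]
which determines $C_1$.\qed

\section{Proof of Corollary \ref{CorS}}

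Lemma \ref{rep}, applied to $v$, gives $v=C_0+c_1W$ with a constant $C_0\geq0$ and $W$ as in Section 3. If $u\equiv0$, then $v\equiv C_0$. Otherwise $u>0$, and $u$ solves \eqref{M} with the additional term $C_0u^{q_1}$. Whenever $u\in\K_\nu$, this term lies in $\K_{q_1\nu}$, and $q_1\nu\le2\alpha<n+\alpha$. Thus \eqref{A} still holds, and the argument of Subsection \ref{sub} forces $C_0=0$. Theorem \ref{ThmM} now gives \eqref{critM} and $u=C_1U_{\mu,x_0}$.

It remains to identify $v=c_1W$. By \eqref{cov} and \eqref{inv}, $T_\nu v=v$ for every sphere $\partial B_{\bar\lambda(x)}(x)$. Hence $\bar\lambda(x)^\nu v(x)=\lim_{|y|\to\infty}|y|^\nu v(y)$ does not depend on $x$. By \eqref{mass}, $v$ is a constant multiple of $u$. Evaluating at $x_0$, we obtain $v=C_2U_{\mu,x_0}$ with $C_2=c_1BC_1^{(n+\alpha)/\nu}$.\qed

\begin{thebibliography}{99}

\bibitem{CGS} L. Caffarelli, B. Gidas and J. Spruck, \emph{Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth}, Comm. Pure Appl. Math. \textbf{42} (1989), 271--297.

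\bibitem{CDL} W. Chen, L. D'Ambrosio and Y. Li, \emph{Some Liouville theorems for the fractional Laplacian}, Nonlinear Anal. \textbf{121} (2015), 370--381.

\bibitem{CLL} W. Chen, C. Li and Y. Li, \emph{A direct method of moving planes for the fractional Laplacian}, Adv. Math. \textbf{308} (2017), 404--437.

\bibitem{CLO} W. Chen, C. Li and B. Ou, \emph{Classification of solutions for an integral equation}, Comm. Pure Appl. Math. \textbf{59} (2006), 330--343.

\bibitem{CLZ} W. Chen, Y. Li and R. Zhang, \emph{A direct method of moving spheres on fractional order equations}, J. Funct. Anal. \textbf{272} (2017), 4131--4157.

\bibitem{DFQ} W. Dai, Y. Fang and G. Qin, \emph{Classification of positive solutions to fractional order Hartree equations via a direct method of moving planes}, J. Differential Equations \textbf{265} (2018), 2044--2063.

\bibitem{DL} W. Dai and Z. Liu, \emph{Classification of nonnegative solutions to static Schr\"odinger-Hartree and Schr\"odinger-Maxwell equations with combined nonlinearities}, Calc. Var. Partial Differential Equations \textbf{58} (2019); arXiv:1811.07191.

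\bibitem{DLQ} W. Dai, Z. Liu and G. Qin, \emph{Classification of nonnegative solutions to static Schr\"odinger-Hartree-Maxwell type equations}, SIAM J. Math. Anal. \textbf{53} (2021), 1379--1410.

\bibitem{Fa} M. M. Fall, \emph{Entire $s$-harmonic functions are affine}, Proc. Amer. Math. Soc. \textbf{144} (2016), 2587--2592.

\bibitem{FL} R. L. Frank and E. H. Lieb, \emph{Inversion positivity and the sharp Hardy-Littlewood-Sobolev inequality}, Calc. Var. Partial Differential Equations \textbf{39} (2010), 85--99.

\bibitem{GNN} B. Gidas, W.-M. Ni and L. Nirenberg, \emph{Symmetry and related properties via the maximum principle}, Comm. Math. Phys. \textbf{68} (1979), 209--243.

\bibitem{LC} C. Li and W. Chen, \emph{A Hopf type lemma for fractional equations}, arXiv:1705.04889.

\bibitem{LXYZ} C. Li, M. Xu, H. Yang and R. Zhuo, \emph{The direct moving sphere for fractional Laplace equation}, arXiv:2410.23655.

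\bibitem{Li} Y. Y. Li, \emph{Remark on some conformally invariant integral equations: the method of moving spheres}, J. Eur. Math. Soc. \textbf{6} (2004), 153--180.

\bibitem{LZ} Y. Y. Li and L. Zhang, \emph{Liouville-type theorems and Harnack-type inequalities for semilinear elliptic equations}, J. Anal. Math. \textbf{90} (2003), 27--87.

\bibitem{LZhu} Y. Y. Li and M. Zhu, \emph{Uniqueness theorems through the method of moving spheres}, Duke Math. J. \textbf{80} (1995), 383--417.

\bibitem{Liu} S. Liu, \emph{Regularity, symmetry, and uniqueness of some integral type quasilinear equations}, Nonlinear Anal. \textbf{71} (2009), 1796--1806.

\bibitem{Si} L. Silvestre, \emph{Regularity of the obstacle problem for a fractional power of the Laplace operator}, Comm. Pure Appl. Math. \textbf{60} (2007), 67--112.

\bibitem{St} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

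\bibitem{ZCCY} R. Zhuo, W. Chen, X. Cui and Z. Yuan, \emph{A Liouville theorem for the fractional Laplacian}, arXiv:1401.7402.

\end{thebibliography}

\end{document}
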